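\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Likelihood of a Condorcet Winner Decreases\\ with the Number of Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elections in which $n$ voters rank $m$ candidates independently and uniformly at random. Kelly (1974) conjectured that a majority winner becomes strictly less likely whenever a candidate is added. Fishburn, Gehrlein, and Maskin (1979) proved this for three voters, and for the step from three to four candidates when $n$ is odd. We show that: 1) the probability that a Condorcet winner exists is strictly decreasing in $m\ge2$ for every $n\ge2$, which proves Kelly's conjecture for every odd $n$, and 2) for even $n\ge4$, where the conjecture concerns weak Condorcet winners, it holds for all but finitely many pairs $(m,n)$. Monotonicity also holds for weighted majority, supermajority, and two-tier rules, and for voters with correlated Gaussian utilities. The proof views the opponents of one candidate as an election with independent approvals, and reduces the question to an average over a greedily selected extremal group, similar to one in the analysis of average justified representation by Han, Tao, Xia, Zhang, and Zhou (2025). We bound this average by the Gaussian isoperimetric inequality.
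\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Condorcet winner} is a candidate who defeats every other candidate in a head-to-head majority vote. Such a candidate need not exist, and the likelihood of its existence is one of the oldest quantitative questions in social choice (see the book by Gehrlein~\cite{Gehrlein}). The benchmark model is \emph{impartial culture}, in which the rankings of the voters are independent and uniformly random.

The numerical tables computed in the 1960s~\cite{GK,NW} show that a Condorcet winner gets rarer as candidates are added. This is not true election by election, because a new candidate can create a winner as well as destroy one.

\begin{example}
Let three voters have the rankings $a\succ b\succ c$, $b\succ c\succ a$, and $c\succ a\succ b$. If only $a$ and $b$ run, then $a$ wins. When $c$ enters, the majority relation becomes a cycle and the winner disappears. A fourth candidate whom everybody ranks first is again a Condorcet winner.
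\end{example}

Symmetry and independence of the candidates do not force the probability to decrease either.

\begin{example}
\label{ex:nonmonotone}
Three voters rank the candidates by scores, and the score vectors of different candidates are independent. With probability $1/2$, a candidate receives the same score from all voters, uniform in $[1,2]$. Otherwise it receives three independent scores, uniform in $[0,1]$. Three candidates form a cycle only if all are of the second kind, and then with probability $1/18$. Hence a Condorcet winner exists with probability $143/144$ for $m=3$. For general $m$ the probability is at least $1-2^{-m}$, which is larger once $m\ge8$.
\end{example}

Kelly~\cite{Kelly} conjectured in 1974 that this cannot happen under impartial culture. His question is the subject of this paper.

\begin{quote}
\emph{For a fixed number of voters, does every additional candidate make a majority winner strictly less likely?}
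\end{quote}

Our approach has a parallel in a different existence problem. Han, Tao, Xia, Zhang, and Zhou~\cite{Han} determined when a committee with average justified representation (AJR) exists in the Erd\H{o}s--R\'enyi model of approval voting. Using the independence of approvals, they reduce that question to one extremal group, obtained by collecting the voters of lowest utility up to a threshold. The answer depends on whether the average utility of this group reaches a target. We find the same structure in Kelly's problem. Here the extremal group consists of the positions from which a candidate is least likely to be defeated, and the target is one half of the threshold.

\paragraph{On Ties.}
Kelly counts a candidate as a majority winner if nobody defeats it. Such a candidate is now called a \emph{weak} Condorcet winner. For odd $n$ there are no ties, and the two notions agree. For even $n$ they differ, and an election can have several weak winners. We treat both notions.

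\paragraph{On the Number of Voters.}
Kelly made a second conjecture, that adding two voters also lowers the probability. We do not address it. Throughout, ``Kelly's conjecture'' means the conjecture on the number of candidates.

\section{Overview of Contributions}

We write $[m]=\{1,\ldots,m\}$. The standard normal density and distribution function are $\varphi$ and $\Phi$, the standard Gaussian measure on $\R^d$ is $\gamma$, and $Z$ is a standard normal variable.

\paragraph{Majority Elections.}
Each of $n$ voters has a strict ranking of the candidates $[m]$. Candidate $a$ \emph{defeats} candidate $b$ if more than $n/2$ voters rank $a$ above $b$.

\begin{definition}
A candidate is a \emph{Condorcet winner} if it defeats all other candidates, and a \emph{weak Condorcet winner} if no candidate defeats it. Under impartial culture, $P(m,n)$ is the probability that a Condorcet winner exists, and $C(m,n)$ is the probability that a weak Condorcet winner exists.
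\end{definition}

Kelly's conjecture, in the form given in~\cite{FGM}, states that $C(m+1,n)<C(m,n)$ for all $m\ge3$, provided that $n=3$ or $n\ge5$.

\paragraph{Gaussian Positions.}
Give each candidate $a$ an independent standard Gaussian vector $X_a\in\R^n$, called its \emph{position}. Let voter $i$ rank the candidates by decreasing $i$-th coordinate. The resulting rankings follow impartial culture exactly, for every $m$ and $n$. Candidate $a$ defeats $b$ if and only if $X_a-X_b$ lies in
\[
D_n=\{y\in\R^n: y_i>0\text{ for more than }n/2\text{ indices }i\}.
\]

\subsection{Our Results}

\begin{theorem}
\label{thm:main}
The following hold under impartial culture.
\begin{enumerate}
\item For all $n\ge2$ and $m\ge2$, we have $P(m+1,n)<P(m,n)$. In particular, Kelly's conjecture is true for every odd $n\ge3$.
\item There are absolute constants $m_0$ and $n_0$ such that $C(m+1,n)<C(m,n)$ for all even $n\ge4$ and all $m\ge2$ with $m\ge m_0$ or $n\ge n_0$.
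\end{enumerate}
\end{theorem}

The first part settles the monotonicity question for Condorcet winners completely, since $P(m,1)=1$ for all $m$. For weak winners and even $n$, our result falls short of the full conjecture: finitely many pairs $(m,n)$ remain, and we do not compute $m_0$ or $n_0$.

The first part uses very little about the majority rule. It is a case of the following theorem.

\begin{theorem}
\label{thm:general}
Let $D\subseteq\R^d$ be a Borel set with $\gamma(D)>0$ and $D\cap(-D)=\emptyset$. Let $X_1,X_2,\ldots$ be independent standard Gaussian vectors in $\R^d$. Let $P_D(m)$ be the probability that some $a\in[m]$ satisfies $X_a-X_b\in D$ for all $b\in[m]\setminus\{a\}$. Then either $P_D(m)=1$ for all $m$, or
\[
P_D(2)>P_D(3)>P_D(4)>\cdots.
\]
\end{theorem}

To see the scope of this theorem, take any function $f:\{0,1\}^n\to\{0,1\}$ with $f(\xi)+f(\one-\xi)\le1$. Say that $a$ defeats $b$ if $f(\xi)=1$, where $\xi$ indicates the voters who prefer $a$. Weighted majority, supermajority, and electoral-college rules are all of this form. Let the utility vector of candidate $a$ be $LX_a$ for a fixed matrix $L$ with no zero row, so that the voters may be correlated. Whether $a$ defeats $b$ still depends only on $X_a-X_b$. Therefore, the probability that some candidate defeats all others is non-increasing in $m$ in each of these models. Example~\ref{ex:nonmonotone} shows that the Gaussian distribution cannot be replaced by an arbitrary one.

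\subsection{Comparisons with Other Work}

The closest earlier work is by Fishburn, Gehrlein, and Maskin~\cite{FGM}. They proved Kelly's conjecture for $n=3$, and for $m=3$ when $n$ is odd. The general statement is listed as open in~\cite{Gehrlein}. To our knowledge, it had not been proved for any other number of voters.

Other results concern limits. Guilbaud~\cite{Guilbaud} computed $\lim_{n\to\infty}P(3,n)$, and the limit for general $m$ is studied in~\cite{GK,NW,May}. Sauermann~\cite{Sauermann} showed that $P(m,2k-1)$ is asymptotic to a constant times $m^{-(k-1)/k}$ for fixed $k$. Lin, Qin, Wang, and Xia~\cite{Lin} found thresholds for the existence of winning committees when there are many candidates. These statements do not determine the sign of $P(m,n)-P(m+1,n)$. Gaussian extremal inequalities were used by Isaksson and Mossel~\cite{IM} to compare different voting rules for fixed $m$ as $n\to\infty$. We keep the rule fixed and vary $m$, and our Gaussian representation is exact for finite $n$.

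From Han et al.~\cite{Han} we take the phrasing of our condition in terms of the average of a threshold group. They evaluate their average through explicit binomial sums. We have no usable formula for ours, and we bound it with two known inequalities: the Gaussian shift inequality~\cite{KL} and the Gaussian isoperimetric inequality~\cite{Borell,ST}.

\subsection{Structure of Our Paper}

Sect.~\ref{sec:char} expresses the effect of one more candidate through the average of an extremal group (Lemma~\ref{lem:char}). Sect.~\ref{sec:proof} bounds this average and proves Theorem~\ref{thm:general} and the first part of Theorem~\ref{thm:main}. Weak winners need a quantitative version of the argument, which is given in Sect.~\ref{sec:even}. Sect.~\ref{sec:conclusion} lists the questions that remain.

\section{An Intermediate Characterization}
\label{sec:char}

We first describe the two steps of the reduction, and then state it as a lemma.

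\paragraph{Passing to independent approvals.}
Fix a candidate at position $x\in\R^n$. Say that a voter \emph{approves} an opponent if she ranks the opponent above this candidate. Given $x$, all approvals are independent, and voter $i$ approves each opponent with probability $p_i=\Phi(-x_i)$. This is an Erd\H{o}s--R\'enyi approval election with one parameter for each voter. In particular, the contests against different opponents are conditionally independent.

The last fact holds in the setting of Theorem~\ref{thm:general} as well. Define the \emph{vulnerability} of a position $x$ by
\[
Y(x)=\Pr[x-X_2\notin D],
\]
and let $Y=Y(X_1)$. Both $D$ and its complement have positive measure, so $0<Y<1$. Since $D\cap(-D)=\emptyset$, at most one candidate defeats all others. Hence
\begin{equation}
\label{eq:moment}
P_D(m)=m\,\E\big[(1-Y)^{m-1}\big]\qquad\text{and}\qquad \E[Y]\ge\tfrac12,
\end{equation}
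where the inequality is the statement $P_D(2)\le1$. Conditioning on the position of one candidate in this way is standard; see, e.g.,~\cite{Sauermann}.

\paragraph{Selecting the least vulnerable positions.}
Let $F(T)=\Pr[Y\le T]$, and let $Q(\alpha)=\inf\{T:F(T)\ge\alpha\}$ for $\alpha\in(0,1)$. We form a group of positions of total probability $\alpha$ by taking the least vulnerable ones first. The selection stops at the threshold $Q(\alpha)$, and the average vulnerability of the group is
\[
u(\alpha)=\frac1\alpha\int_0^\alpha Q(\beta)\,d\beta .
\]
This is the continuous counterpart of the group in~\cite[Sect.~3]{Han}. As in~\cite[Proposition~4.1]{Han}, and in the formula of Rockafellar and Uryasev~\cite{RU}, it is convenient to index such groups by a free threshold $T$ instead of their size.

With a single voter, $Y$ is uniform, and every such group has an average of exactly half its threshold. In that case a winner always exists. The next lemma shows that any excess over one half makes winners less likely.

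\begin{lemma}
\label{lem:char}
Let $Y$ be a random variable with values in $(0,1)$, and let $R(m)=m\,\E[(1-Y)^{m-1}]$. For $T\in(0,1)$, define
\[
\Delta(T)=\E\big[(2Y-T)\,\one\{Y\le T\}\big].
\]
Then $\Delta(T)=F(T)\,\big(2u(F(T))-T\big)$ whenever $F(T)>0$, and for every $m\ge2$,
\begin{equation}
\label{eq:char}
R(m)-R(m+1)=m(m-1)\int_0^1(1-T)^{m-2}\,\Delta(T)\,dT .
\end{equation}
If $\Delta\ge0$ on $(0,1)$, then either $R(m)=1$ for all $m$, or $R(2)>R(3)>\cdots$.
\end{lemma}

\begin{proof}
If $\beta$ is uniform on $(0,1)$, then $Q(\beta)$ is distributed as $Y$. Moreover, $Q(\beta)\le T$ if and only if $\beta\le F(T)$. This gives the formula for $\Delta$.

For a fixed $y\in(0,1)$, writing $2y-T=(2y-1)+(1-T)$ gives
\begin{align*}
m(m-1)\int_y^1(1-T)^{m-2}(2y-T)\,dT
&=m(2y-1)(1-y)^{m-1}+(m-1)(1-y)^m\\
&=m(1-y)^{m-1}-(m+1)(1-y)^m .
\end{align*}
We obtain (\ref{eq:char}) by setting $y=Y$ and taking expectations.

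Suppose that $\Delta\ge0$. If $\Delta$ is positive on a set of positive measure, then (\ref{eq:char}) is positive for all $m\ge2$. Otherwise $\Delta=0$ almost everywhere, and $R$ is constant from $m=2$ on. Since $\Delta(T)\to2\E[Y]-1$ as $T\to1$, we then have $\E[Y]=1/2$. Thus $R(2)=1=R(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:proof}

By Lemma~\ref{lem:char}, we need the average of every threshold group to be at least half its threshold. The proof has two parts. The first compares the distribution of $Y$ with the uniform distribution, on the Gaussian scale.

\begin{proposition}
\label{prop:lip}
Let $B\subseteq\R^d$ be a Borel set with $0<\gamma(B)<1$. Let $Y=\gamma(X+B)$ for a standard Gaussian vector $X$, and let $Q$ be the quantile function of $Y$. Then there is a non-decreasing $1$-Lipschitz function $\psi:\R\to\R$ such that
\begin{equation}
\label{eq:psi}
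Q(\Phi(s))=\Phi(\psi(s))\qquad\text{for all }s\in\R .
\end{equation}
\end{proposition}

The second part turns this comparison into the required bound.

\begin{proposition}
\label{prop:half}
Suppose that the quantile function of $Y$ satisfies (\ref{eq:psi}) for a non-decreasing $1$-Lipschitz function $\psi$, and that $\E[Y]\ge1/2$. Then $u(\alpha)\ge Q(\alpha)/2$ for all $\alpha\in(0,1)$, and $\Delta(T)\ge0$ for all $T\in(0,1)$.
\end{proposition}

These two propositions imply Theorem~\ref{thm:general}. Indeed, the vulnerability is $Y(x)=\gamma(x+B)$ for $B=-(\R^d\setminus D)$, so Proposition~\ref{prop:lip} applies. By (\ref{eq:moment}) and Proposition~\ref{prop:half}, we have $\Delta\ge0$. The last statement of Lemma~\ref{lem:char} is then the theorem.

The first part of Theorem~\ref{thm:main} follows by taking $D=D_n$, once we check that $P(\cdot,n)$ is not identically $1$. For even $n$, two candidates can tie. For odd $n\ge3$, three candidates can form a cycle: take a cycle on three voters and add pairs of opposite rankings.

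It remains to prove the two propositions.

\subsection{Proof of Proposition~\ref{prop:lip}}

We use the following classical theorem.

\begin{theorem}[Gaussian isoperimetric inequality~\cite{Borell,ST}]
\label{thm:iso}
Let $A\subseteq\R^d$ be a Borel set with $\gamma(A)\ge\Phi(s)$, and let $\rho>0$. The set of points at Euclidean distance at most $\rho$ from $A$ has Gaussian measure at least $\Phi(s+\rho)$.
\end{theorem}

The next claim is the Gaussian shift inequality (see Kuelbs and Li~\cite{KL}). Its proof is another greedy selection, and we include it for completeness.

\begin{claim}
\label{claim:shift}
The function $\Psi(x)=\Phi^{-1}(\gamma(x+B))$ is finite and $1$-Lipschitz on $\R^d$.
\end{claim}

\begin{proof}
Translation preserves null sets, so $\Psi$ is finite. Fix $x$ and $v\neq0$, and let $A=x+B$ and $t=\Psi(x)$. We have
\[
\gamma(A+v)=\int_A e^{-\langle v,y\rangle-|v|^2/2}\,d\gamma(y).
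\]
The integrand is a decreasing function of $\langle v,y\rangle$. Among all sets of measure $\Phi(t)$, the integral is therefore largest for the half-space $H=\{y:\langle v,y\rangle\le|v|t\}$. Hence $\gamma(A+v)\le\gamma(H+v)=\Phi(t+|v|)$, that is, $\Psi(x+v)\le\Psi(x)+|v|$. Exchanging $x$ and $x+v$ gives the other inequality.
\end{proof}

Since $0<Y<1$, we have $0<Q(\alpha)<1$ for all $\alpha\in(0,1)$. Thus (\ref{eq:psi}) defines a finite non-decreasing function $\psi$.

Fix $s\in\R$ and $\rho>0$. The set $A=\{x:\Psi(x)\le\psi(s)\}$ has measure $F(Q(\Phi(s)))\ge\Phi(s)$. By Claim~\ref{claim:shift}, every point within distance $\rho$ of $A$ satisfies $\Psi\le\psi(s)+\rho$. Theorem~\ref{thm:iso} now gives
\[
F\big(\Phi(\psi(s)+\rho)\big)\ge\Phi(s+\rho).
\]
By the definition of $Q$, this means that $\psi(s+\rho)\le\psi(s)+\rho$. \qed

\subsection{Proof of Proposition~\ref{prop:half}}

We record two consequences of (\ref{eq:psi}), which will also be used in Sect.~\ref{sec:even}.

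First, $\psi(s)-s$ is non-increasing. Hence $Q$ crosses the diagonal at most once: if $Q(\alpha)\ge\alpha$, then $Q(\beta)\ge\beta$ for all $\beta\le\alpha$.

Second, let $h=\varphi/\Phi$. This function is decreasing, because $\Phi$ is log-concave. The function $Q$ is locally Lipschitz on $(0,1)$, and for almost every $\alpha=\Phi(s)$,
\begin{equation}
\label{eq:elasticity}
\frac{\alpha Q'(\alpha)}{Q(\alpha)}=\psi'(s)\,\frac{h(\psi(s))}{h(s)}\le\frac{h(\psi(s))}{h(s)} .
\end{equation}

Now fix $\alpha\in(0,1)$. We distinguish the two sides of the crossing.

\begin{itemize}
\item Suppose that $Q(\alpha)\ge\alpha$. Then $\psi(s)\ge s$ whenever $\Phi(s)\le\alpha$, so the right-hand side of (\ref{eq:elasticity}) is at most $1$ in this range. It follows that $Q(\beta)/\beta$ is non-increasing on $(0,\alpha]$, and
\[
\alpha\,u(\alpha)=\int_0^\alpha Q(\beta)\,d\beta\ge\frac{Q(\alpha)}{\alpha}\int_0^\alpha\beta\,d\beta=\frac{\alpha Q(\alpha)}2 .
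\]
\item Suppose that $Q(\alpha)<\alpha$. Then $Q(\beta)<\beta$ for all $\beta\ge\alpha$, and
\[
\alpha\,u(\alpha)=\E[Y]-\int_\alpha^1Q(\beta)\,d\beta\ge\frac12-\frac{1-\alpha^2}2=\frac{\alpha^2}2>\frac{\alpha Q(\alpha)}2 .
\]
\end{itemize}
In both cases $u(\alpha)\ge Q(\alpha)/2$.

Finally, fix $T\in(0,1)$ and let $\alpha=F(T)$. If $\alpha=0$, then $\Delta(T)=0$. If $\alpha=1$, then $\Delta(T)=2\E[Y]-T>0$. Otherwise $Q(\alpha)\le T<Q(\beta)$ for all $\beta>\alpha$, so $Q(\alpha)=T$ by continuity. Then $\Delta(T)=\alpha\,(2u(\alpha)-Q(\alpha))\ge0$. \qed

\section{Proof of Theorem~\ref{thm:main} for Even Electorates}
\label{sec:even}

In this section $n\ge4$ is even, and a tie counts in favor of the candidate. Accordingly, we now let
\[
Y(x)=\Pr[X_2-x\in D_n]=\gamma(x+D_n)
\]
be the probability that an opponent defeats a candidate at $x$. We let $Y=Y(X_1)$, and write $F$, $Q$, and $\psi$ for the associated functions, adding a subscript $n$ when needed. Proposition~\ref{prop:lip} applies to $Y$, and hence so does (\ref{eq:elasticity}).

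There are two new difficulties. We have $\E[Y]<1/2$, so Proposition~\ref{prop:half} does not apply. Also, $m\,\E[(1-Y)^{m-1}]$ is now the expected number of weak winners, and not the probability that one exists. The following two propositions handle many voters and many candidates separately.

\begin{proposition}
\label{prop:largen}
For every $m\ge2$, we have $C(m+1,n)<C(m,n)$ for all sufficiently large even $n$.
\end{proposition}

\begin{proposition}
\label{prop:largem}
There is a constant $m_0$ such that $C(m+1,n)<C(m,n)$ for all $m\ge m_0$ and all even $n\ge4$.
\end{proposition}

Applying Proposition~\ref{prop:largen} to each of the finitely many $m<m_0$ gives $n_0$, and proves the second part of Theorem~\ref{thm:main}.

\subsection{Estimates on the Vulnerability}

Recall that $Y$ is the probability that a sum of independent Bernoulli variables with parameters $p_1,\ldots,p_n$ exceeds $n/2$. The parameters $p_i$ are themselves independent and uniform on $(0,1)$. The first claim is the classical large-electorate limit.

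\begin{claim}
\label{claim:clt}
As $n\to\infty$, the variable $Y_n$ converges in distribution to $\Phi(Z/\sqrt2)$.
\end{claim}

\begin{proof}
Let $\mu=\sum_ip_i$ and $\sigma^2=\sum_ip_i(1-p_i)$. The Berry--Esseen theorem, applied conditionally on the $p_i$, gives $Y_n=\Phi((\mu-n/2)/\sigma)+O(1/\sigma)$. We have $\sigma^2/n\to1/6$ in probability, and $(\mu-n/2)/\sqrt{n/12}\to Z$ in distribution. The claim follows.
\end{proof}

The next two claims bound the lower tail of $Y$ from both sides, uniformly in $n$.

\begin{claim}
\label{claim:gap}
There are constants $\eta>0$ and $s_0\in\R$ such that $\psi_n(s)\ge s+\eta$ for all $s\le s_0$ and all even $n\ge4$.
\end{claim}

\begin{proof}
The function $\psi_n(s)-s$ is non-increasing, so a lower bound at one point extends to all smaller points. By Claim~\ref{claim:clt}, $\psi_n(-1)\to-1/\sqrt2$. Thus $\psi_n(-1)\ge-1+1/4$ for all but finitely many $n$. For each remaining $n$, it suffices to find one point $s$ with $\psi_n(s)>s$.

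An opponent wins if it is approved by the $n/2+1$ voters with the largest $p_i$. Since $(n/2+1)/n\le3/4$, this gives $Y\ge(\prod_ip_i)^{3/4}$. By Markov's inequality,
\[
F(T)\le\Pr\Big[\prod_ip_i\le T^{4/3}\Big]\le T^{7/6}\,\E\Big[\prod_ip_i^{-7/8}\Big]=8^n\,T^{7/6}.
\]
For small $T$ we therefore have $F(T)<T$. Then $Q(T)>T$, and we can take $s=\Phi^{-1}(T)$.
\end{proof}

\begin{claim}
\label{claim:lower}
For all even $n\ge4$ and all $T\in(0,1)$, we have $F(T)\ge2^{-10}T^8$.
\end{claim}

\begin{proof}
Define $\theta>0$ by $n\theta^2=8\ln(2/T)$, and let $X^\theta=X_1+\theta\one$. Each voter independently prefers a random opponent to a candidate at $X^\theta$ with probability $p=\Phi(-t)$, where $t=\theta/\sqrt2$.

The square $[-t,t]^2$ contains the disk of radius $t$. Comparing their Gaussian measures gives $(1-2p)^2\ge1-e^{-t^2/2}$, that is, $4p(1-p)\le e^{-\theta^2/4}$. By the Chernoff bound,
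\[
\E[Y(X^\theta)]\le\big(4p(1-p)\big)^{n/2}\le e^{-n\theta^2/8}=T/2 .
\]
Hence $\Pr[Y(X^\theta)\le T]\ge1/2$. The density of $X^\theta$ with respect to $\gamma$ has second moment $e^{n\theta^2}=(2/T)^8$. The Cauchy--Schwarz inequality now yields $1/4\le F(T)\,(2/T)^8$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:largen}}

Fix $m$. The probability that some pair of candidates ties is at most $\binom m2\binom n{n/2}2^{-n}$, which tends to $0$. Without ties there is at most one weak winner. Therefore $C(m,n)$ differs from the expected number of weak winners by $o(1)$, and Claim~\ref{claim:clt} gives
\[
\lim_{n\to\infty}C(m,n)=R(m):=m\,\E\big[(1-Y_\infty)^{m-1}\big],\qquad Y_\infty=\Phi(Z/\sqrt2).
\]
The variable $Y_\infty$ has mean $1/2$ and satisfies (\ref{eq:psi}) with $\psi(s)=s/\sqrt2$. Moreover, $R(3)=\frac34+\frac3{2\pi}\arcsin\frac13<1$ is Guilbaud's constant~\cite{Guilbaud}. By Proposition~\ref{prop:half} and Lemma~\ref{lem:char}, $R(m+1)<R(m)$ for all $m\ge2$. The proposition follows. \qed

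\subsection{Proof of Proposition~\ref{prop:largem}}

We first bound the difference from below, with a correction for elections that have several weak winners.

\begin{claim}
\label{claim:diff}
For $m\ge2$, writing $Q=Q(\alpha)$,
\begin{equation}
\label{eq:diff}
\frac{C(m,n)-C(m+1,n)}m\ge\int_0^1(1-Q)^{m-2}\Big[(1-Q)(Q-\alpha Q')-2(m-1)\alpha Q\Big]\,d\alpha .
\end{equation}
\end{claim}

\begin{proof}
Let $\mathcal W$ be the set of weak winners among the first $m$ candidates. Let $\mathcal E$ be the event that $\mathcal W\ne\emptyset$ and candidate $m+1$ defeats every member of $\mathcal W$. A weak winner among all $m+1$ candidates is either candidate $m+1$, or a member of $\mathcal W$ whom it does not defeat. Hence
\[
C(m,n)-C(m+1,n)\ge\Pr[\mathcal E]-\E[(1-Y)^m].
\]

Considering the cases $|\mathcal W|=0$, $|\mathcal W|=1$, and $|\mathcal W|\ge2$ shows that
\[
\one_{\mathcal E}\ge\sum_{a}\one\{a\in\mathcal W,\ m+1\text{ defeats }a\}-\sum_{a\ne b}\one\{a,b\in\mathcal W,\ m+1\text{ defeats }a\},
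\]
where the second sum is over ordered pairs. Each term of the first sum has expectation $\E[Y(1-Y)^{m-1}]$.

For a term of the second sum, condition on $X_a$ and $X_b$, and let $V=\max\{Y(X_a),Y(X_b)\}$. Each of the other $m-2$ original candidates defeats $a$ or $b$ with probability at least $V$. Candidate $m+1$ defeats $a$ with probability at most $V$. The term therefore has expectation at most $\E[V(1-V)^{m-2}]$. Since $V$ is distributed as $Q(\alpha)$ when $\alpha$ has density $2\alpha$, we obtain
\[
\Pr[\mathcal E]\ge m\int_0^1Q(1-Q)^{m-1}\,d\alpha-m(m-1)\int_0^12\alpha Q(1-Q)^{m-2}\,d\alpha .
\]

Finally, $Q$ is monotone, bounded, and locally Lipschitz, and $Q(\alpha)\to1$ as $\alpha\to1$. Integration by parts gives
\[
\E[(1-Y)^m]=\int_0^1(1-Q)^m\,d\alpha=m\int_0^1\alpha Q'(1-Q)^{m-1}\,d\alpha .
\]
Combining the three estimates proves the claim.
\end{proof}

We now show that the integral in (\ref{eq:diff}) is positive for large $m$. All constants below, including the meaning of ``large'', depend only on $\eta$ and $s_0$ from Claim~\ref{claim:gap}. In particular, they do not depend on $n$. We split the integral at the threshold
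\[
\tau=\frac{30\ln m}{m},
\]
and take $m$ large enough that $\tau<\min\{1/2,\Phi(s_0)\}$.

\paragraph{The range $Q>\tau$.}
The bracket in (\ref{eq:diff}) is at least $-Q'-2m$, and $\int_0^1Q'\,d\alpha\le1$. The contribution of this range is therefore at least
\[
-(2m+1)(1-\tau)^{m-2}\ge-O(m^{-29}).
\]

\paragraph{The range $Q\le\tau$.}
Write $\alpha=\Phi(-w)$ and $Q=\Phi(-z)$, so that $-z=\psi(-w)$. We must have $-w\le s_0$, since otherwise $Q\ge\Phi(\psi(s_0))\ge\Phi(s_0)>\tau$. Claim~\ref{claim:gap} thus gives $w\ge z+\eta$. Also, $\Phi(-z)\le\tau$ implies $z\ge\sqrt{\ln m}$ for large $m$.

The standard bounds on the Mills ratio state that $t<h(-t)<t+1/t$ for $t>0$. By (\ref{eq:elasticity}), for large $m$ and almost every $\alpha$ in this range,
\[
\frac{\alpha Q'}{Q}\le\frac{h(-z)}{h(-w)}\le\frac{z+1/z}{z+\eta}\le1-\frac{\eta}{2z}.
\]

Next, $\varphi(t+\eta)\le e^{-\eta z}\varphi(t)$ for all $t\ge z$. Integrating over $t\ge z$ gives $\alpha\le\Phi(-z-\eta)\le e^{-\eta z}Q$. Hence, for large $m$,
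\[
2(m-1)\alpha\le2m\tau\,e^{-\eta z}\le60z^2e^{-\eta z}\le\frac{\eta}{8z}.
\]

Since $1-Q\ge1/2$, the bracket in (\ref{eq:diff}) is at least
\[
Q\Big(\frac{\eta}{4z}-\frac{\eta}{8z}\Big)=\frac{\eta Q}{8z}\ge\frac{\eta Q^2}{8}\ge\frac{\eta\alpha^2}{8},
\]
where we used $Q=\Phi(-z)\le1/z$ and $Q\ge\alpha$. In particular, the integrand is non-negative almost everywhere in this range.

Let $\alpha_1=2^{-10}m^{-8}$. By Claim~\ref{claim:lower}, every $\alpha\le\alpha_1$ satisfies $Q(\alpha)\le1/m\le\tau$, and hence $(1-Q)^{m-2}\ge1/e$. The contribution of the range is therefore at least
\[
\frac{\eta}{8e}\int_0^{\alpha_1}\alpha^2\,d\alpha=\frac{\eta\,\alpha_1^3}{24e}=\Omega(m^{-24}).
\]

For large $m$, this outweighs the contribution of the first range. The integral in (\ref{eq:diff}) is then positive for every even $n\ge4$. \qed

\section{Conclusion and Future Directions}
\label{sec:conclusion}

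We have shown that, with at least two voters and two candidates, each additional candidate makes a Condorcet winner strictly less likely under impartial culture. This proves Kelly's conjecture for all odd electorates. The reason is an inequality on an extremal group: the least vulnerable positions have an average vulnerability of at least half their threshold.

For even electorates and weak winners, finitely many pairs $(m,n)$ are still undecided. Our estimates are too wasteful to leave these to a direct computation. A better treatment of elections with several weak winners than that of Claim~\ref{claim:diff} would be a natural next step.

Kelly's second conjecture is also untouched. For odd $n$, by (\ref{eq:moment}), the inequality $P(m,n+2)\le P(m,n)$ would follow for all $m$ at once if the group average $u(\alpha)$ were non-decreasing along odd $n$ for every $\alpha$. We do not know whether it is.

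Finally, Theorem~\ref{thm:general} and Example~\ref{ex:nonmonotone} show that monotonicity depends on the distribution of the candidates. It would be interesting to identify the distributions, beyond the Gaussian ones, for which it holds.

\begin{thebibliography}{99}

\bibitem{Borell} C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Inventiones Mathematicae}, 30:207--216, 1975.

\bibitem{FGM} P.~C. Fishburn, W.~V. Gehrlein, and E.~Maskin. Condorcet proportions and Kelly's conjectures. \emph{Discrete Applied Mathematics}, 1:229--252, 1979.

\bibitem{GK} M.~B. Garman and M.~I. Kamien. The paradox of voting: Probability calculations. \emph{Behavioral Science}, 13:306--316, 1968.

\bibitem{Gehrlein} W.~V. Gehrlein. \emph{Condorcet's Paradox}. Springer, 2006.

\bibitem{Guilbaud} G.-Th. Guilbaud. Les th\'eories de l'int\'er\^et g\'en\'eral et le probl\`eme logique de l'agr\'egation. \emph{\'Economie Appliqu\'ee}, 5:501--584, 1952.

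\bibitem{Han} Q.~Han, B.~Tao, L.~Xia, C.~Zhang, and H.~Zhou. Likelihood of the existence of average justified representation. arXiv:2510.18718, 2025.

\bibitem{IM} M.~Isaksson and E.~Mossel. Maximally stable Gaussian partitions with discrete applications. \emph{Israel Journal of Mathematics}, 189:347--396, 2012.

\bibitem{Kelly} J.~S. Kelly. Voting anomalies, the number of voters, and the number of alternatives. \emph{Econometrica}, 42:239--251, 1974.

\bibitem{KL} J.~Kuelbs and W.~V. Li. Some shift inequalities for Gaussian measures. In \emph{High Dimensional Probability}. Birkh\"auser, 1998.

\bibitem{Lin} Y.~Lin, S.~Qin, K.~Wang, and L.~Xia. Winning in the limit: Average-case committee selection with many candidates. arXiv:2602.04815, 2026.

\bibitem{May} R.~M. May. Some mathematical remarks on the paradox of voting. \emph{Behavioral Science}, 16:143--151, 1971.

\bibitem{NW} R.~G. Niemi and H.~F. Weisberg. A mathematical solution for the probability of the paradox of voting. \emph{Behavioral Science}, 13:317--323, 1968.

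\bibitem{RU} R.~T. Rockafellar and S.~Uryasev. Optimization of conditional value-at-risk. \emph{Journal of Risk}, 2(3):21--41, 2000.

\bibitem{Sauermann} L.~Sauermann. On the probability of a Condorcet winner among a large number of alternatives. arXiv:2203.13713, 2022.

\bibitem{ST} V.~N. Sudakov and B.~S. Tsirel'son. Extremal properties of half-spaces for spherically invariant measures. \emph{Journal of Soviet Mathematics}, 9:9--18, 1978.

\end{thebibliography}

\end{document}
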